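\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\Ind}{\mathrm{Ind}}

\title{Braid Filtrations and the Optimal Stabilisation of Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morabito showed that a generating function of a compactly supported Hamiltonian diffeomorphism of the plane, once stabilised by a quadratic form in an uncontrolled number of variables, has a Morse complex whose tensor square is filtered by linking numbers. We determine which stabilisations always suffice. Every indefinite form does, and it gives more: all the tensor powers of the complex are filtered by full braid types, relative to any finite set of other periodic orbits. In the opposite direction, we construct a generating function for which no Riemannian metric gives the linking filtration, either before or after stabilisation by a definite form. The optimal number of additional variables is therefore two.
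\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

Equip the plane with the symplectic form $dx\wedge dy$, and let $\Ham_c(\R^2)$ be the group of time 1-maps of compactly supported Hamiltonians. Each $\varphi\in\Ham_c(\R^2)$ has generating functions quadratic at infinity (GFQIs) $S:\R^2\times\R^k\to\R$. The critical points of $S$ correspond to the fixed points of $\varphi$, and the critical values are their actions. Adding a non degenerate quadratic form $Q$ in $l$ new variables produces another generating function $S\oplus Q$, called a stabilisation of $S$.

Fixed points outside the support are degenerate, so Morse complexes are taken in ranges of action.

\begin{defn}
A \emph{window} for $\varphi$ is a compact interval $[a,b]$ such that $a$ and $b$ are not actions of fixed points, and all the fixed points with action in $[a,b]$ are non degenerate. If $J$ is a finite union of disjoint windows, $CM^J$ denotes the direct sum of their Morse complexes over $\Z$. The fixed points with action in $J$ are called \emph{generators}.
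\end{defn}

Two fixed points $z\ne w$ trace a braid with two strands along an isotopy from the identity to $\varphi$. Its linking number $\lk(z,w)$ is normalised so that a full counterclockwise turn counts 2. Morabito \cite{Mor} sets
\begin{equation}\label{eq:I}
I(z\otimes w)=\begin{cases}\frac12\lk(z,w)&z\neq w,\\ \rho(z)&z=w,\end{cases}
\qquad\text{where}\quad \rho(z):=-\left\lceil\frac{\CZ(z)}2\right\rceil
\end{equation}
and $\CZ$ is the Conley-Zehnder index. His main result \cite[Theorem 1.2]{Mor} concerns diffeomorphisms which are non degenerate in the interior of their support. It says that for each GFQI $S$ there are \emph{some} $Q$ and a metric for which $I$ is an increasing filtration on the tensor square of the Morse complex of $S\oplus Q$. We then say that the complex \emph{bears the linking filtration}. The form $Q$ comes from Viterbo's Uniqueness Theorem, and the proof gives no bound on its number of variables.

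It is natural to ask whether $Q$ is needed at all, and whether the complex sees more of a braid than its linking numbers. We answer both questions.

To generators $z_1,\dots,z_r$, not necessarily distinct, and to a finite $\varphi$-invariant set $P$ containing no generator, we attach a braid type $b_P(z_1,\dots,z_r)$. It is formed by the trajectories of the $z_j$ and of the points of $P$, a repeated generator $z$ being replaced by parallel strands which make $\rho(z)$ full turns. Braid types are partially ordered by positive crossing changes. Precise definitions are in Section \ref{sec:braids}. We write $\sigma(S)$ for the index of the quadratic form of $S$ at infinity.

\begin{thm}\label{thm:A}
Let $S:\R^2\times\R^k\to\R$ be any GFQI of $\varphi\in\Ham_c(\R^2)$, and let $J$ be a finite union of disjoint windows. Let $Q$ be any indefinite non degenerate quadratic form on $\R^l$, for instance $u_1^2-u_2^2$. Then there is a complete metric $g$ on $\R^{2+k+l}$, with $(S\oplus Q,g)$ Palais-Smale and Morse-Smale on $J$, which has the following property. For every $r\geq1$, every finite invariant set $P$ containing no generator and every braid type $\beta$,
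\begin{equation}\label{eq:filt}
\mathrm{span}\{z_1\otimes\dots\otimes z_r\ :\ b_P(z_1,\dots,z_r)\geq\beta\}
\end{equation}
is a subcomplex of $CM^J(S\oplus Q,g)^{\otimes r}$.

If $S$ has no local extremum and $2\leq\sigma(S)\leq k-2$, the same holds for $S$ itself, without stabilisation.
\end{thm}

When all the groups \eqref{eq:filt} are subcomplexes we say that the complex \emph{bears the braid filtration}. The case $r=2$, $P=\emptyset$ is exactly the linking filtration.

One would like to omit $Q$ for every $S$. This turns out to be impossible, already for the linking filtration.

\begin{thm}\label{thm:B}
There are $\varphi\in\Ham_c(\R^2)$ and a GFQI $S:\R^2\times\R^2\to\R$ of $\varphi$ with the following properties.
\begin{itemize}
\item[i)] The support of $\varphi$ is a disc. The fixed points in its interior are finite in number, non degenerate, and have non zero action.
\item[ii)] Let $J$ be a union of two windows containing all the non zero actions, and let $Q$ be a positive or negative definite form on $\R^l$, with $l\geq0$. There is no metric $g$ for which $CM^J(S\oplus Q,g)$ bears the linking filtration.
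\end{itemize}
\end{thm}

\begin{cor}
A non degenerate quadratic form yields the linking filtration for all $\varphi$, $S$ and $J$ if and only if it is indefinite. The same is true for the braid filtration. Two additional variables always suffice, and some generating functions need two.
\end{cor}

\begin{rem}
Comparable braid types with the same total linking number are equal. So if $w$ appears in $\partial z$, and $z$ and $w$ have the same total linking number with $P$, then they form the same braid with $P$. Pairwise linking numbers do not give such a conclusion.
\end{rem}

\begin{rem}
Theorem \ref{thm:A} makes no assumption on the fixed points with action outside $J$. In the setting of \cite{Mor} the degenerate fixed points have action 0, and we may take $J=[-C,-\eta]\cup[\eta,C]$ with $C$ large and $\eta$ small. Smaller windows give subquotients, which inherit the filtration. If the non zero actions are finite in number, one metric thus serves all windows. If they accumulate at 0, our metric depends on $\eta$; in \cite{Mor} the function is first perturbed so as to have finitely many critical points.
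\end{rem}

The paper is organised as follows. Section \ref{sec:prereq} fixes conventions and quotes the classical results we use. In Section \ref{sec:twist} we prove that braid types increase along the gradient lines of a twist generating function. In Section \ref{sec:A} we reproduce the Morse complex of that function, generator by generator, as a Morse complex of $S\oplus Q$. This is done by handle slides, which need connected level sets. Section \ref{sec:B} shows that a disconnected level set can force a gradient line along which linking decreases.

\subsection{Relations to other work}

The monotonicity of linking numbers for twist generating functions and the winding numbers of the eigenvectors (Lemmas \ref{lem:pos} and \ref{lem:eig}) are due to Le Calvez \cite{LC91,LC99}. The value $\rho(z)$ on the diagonal, the asymptotic estimate behind it (Lemma \ref{lem:asym}) and the idea of comparing generating functions through the Uniqueness Theorem come from \cite{Mor}. We include short proofs of these three lemmas, since we need the sign of each individual crossing.

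Monotonicity of braids along Floer cylinders underlies the braid Floer homology of van den Berg, Ghrist, Vandervorst and W\'ojcik \cite{BGVW} and the positive braid cobordisms of Connery-Grigg \cite{CG}. Our order on braid types is of the same nature. Recently Grunder \cite{Gru} built a Floer theory generated by sets of distinct orbits of a given braid type, whose differential moves all the strands at once. The second theorem of \cite{Mor} is about braid stability, for which we refer to \cite{AlM,Hut,AMS,Gru}; we do not study it here.

Our handle slides are a version, for a fixed function, of the Basis Theorem of \cite{Mil}. The counterexample uses the classical possibility of moving a critical value past others in the absence of connecting trajectories \cite{Mil,HW}. For generating functions up to stabilisation, see also Courte and Shende \cite{CS}. We know of no earlier bound, upper or lower, on the stabilisation in Morabito's theorem.

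\section{Technical prerequisites}\label{sec:prereq}
\subsection{Braid types}\label{sec:braids}

A closed braid is a link in $\mathbb S^1\times\R^2$ which covers $\mathbb S^1$ under the projection. By a \emph{braid type} we mean an isotopy class of closed braids in which $r$ components of degree one carry the labels $1,\dots,r$. In a \emph{positive crossing change} two strands pass through each other so that their difference gains one counterclockwise turn. We write $\beta\le\beta'$ if $\beta'$ is obtained from $\beta$ by finitely many such changes. Each of them raises the exponent sum $\lk$ by 2, so $\le$ is a partial order.

Let $(\varphi^t)$ be a compactly supported isotopy of homeomorphisms from the identity to $\varphi$. We define $b_P(z_1,\dots,z_r)$ as the type of the closed braid formed by the trajectories of $P$ and by the labelled loops
\begin{equation}\label{eq:cable}
t\longmapsto\varphi^t(z_j)+\delta c_je^{2\pi i\rho(z_j)t},\qquad j=1,\dots,r.
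\end{equation}
Here the $c_j\in\mathbb C$ are distinct and $\delta>0$ is small. The type does not depend on the $c_j$, because configuration spaces of the plane are connected. It does not depend on the isotopy, because any two are homotopic by Alexander's trick. For $r=2$ and $P=\emptyset$, the map $\frac12\lk$ identifies the ordered set of types with $\Z$, and $b_\emptyset(z,w)$ with $I(z\otimes w)$.

\subsection{Generating functions quadratic at infinity}

We write $p=(x,Y)$ for the base variables and $\xi$ for the fibre variables. A smooth function $S(p,\xi)$ \emph{generates} $\varphi$ if 0 is a regular value of $\partial_\xi S$ and the equations
\begin{equation}\label{eq:gen}
X-x=-\partial_YS,\qquad Y-y=\partial_xS
\end{equation}
define a diffeomorphism from $\{\partial_\xi S=0\}$ onto the graph $\{(x,y,X,Y):\varphi(x,y)=(X,Y)\}$.\footnote{These are the signs for which counterclockwise linking increases along the differential. With the opposite signs in \eqref{eq:gen}, everything holds with turns counted clockwise, as one sees by a reflection of the plane.} It is a GFQI if moreover it agrees outside a compact set with a non degenerate quadratic form $Q_\infty(\xi)$. As in \cite{Mor} we normalise
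\[
\CZ(z)=\Ind_S(z)-\sigma(S)-1.
\]

\begin{thm}[Viterbo \cite{Vit}, Th\'eret \cite{The}]\label{thm:uniq}
If $S$ and $S'$ are GFQIs of the same $\varphi$, there are non degenerate quadratic forms $Q_1,Q_2$ and a fibre-preserving diffeomorphism $\Psi$ such that $(S\oplus Q_1)\circ\Psi=S'\oplus Q_2$.
\end{thm}

No additive constant appears, because both functions vanish at the critical points far from the origin.

Throughout, $\chi:\R\to[0,1]$ is a smooth function equal to 1 on $[-1,1]$ and supported in $[-2,2]$.

\begin{lem}\label{lem:cut}
Let $S$ generate $\varphi$, and let $Q_\infty(\xi)$ be a non degenerate quadratic form. Suppose that $S-Q_\infty$ and its fibre derivative are bounded, and that $S-Q_\infty$ has compact support in $\{|\xi|\le R\}$ for each $R$. Then $Q_\infty+\chi(|\xi|/R)(S-Q_\infty)$ is a GFQI of $\varphi$ for all large $R$.
\end{lem}
\begin{proof}
The two functions agree for $|\xi|\le R$. For $|\xi|\ge R$ the derivative of $Q_\infty$ dominates, so neither has a fibre-critical point there.
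\end{proof}

\subsection{Morse theory in a window}

Let $f:\R^N\to\R$ have regular values $a<b$, and only non degenerate critical points in $f^{-1}[a,b]$. A metric is \emph{admissible} if it is complete, the Palais-Smale condition holds at the levels in $[a,b]$, and the negative gradient flow is Morse-Smale in $f^{-1}[a,b]$. We use the following standard facts \cite{AbM}.

For a complete Palais-Smale metric, the parts of the stable and unstable manifolds of these critical points which lie in $f^{-1}[a,b]$ are relatively compact, and sequences of connecting lines converge to broken lines up to subsequences. Arbitrarily small perturbations, supported in a fixed compact set, make such a metric admissible. An admissible metric $g$ gives a complex $CM(f,g)$, with differential $\partial_g$, which computes $H_*(\{f\le b\},\{f\le a\})$. Its transpose is the complex of $-f$. Stabilising $f$ and taking the product with a Euclidean metric only shifts the degrees.

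A window never contains 0. Hence constant metrics are Palais-Smale on it, for a GFQI and for its stabilisations.

An automorphism $T$ of the free graded group on the critical points is \emph{unitriangular} if, for each $z$, the chain $Tz-z$ is a combination of points $w$ with $f(w)<f(z)$.

\begin{lem}[{\cite{CR}, \cite[Remark 4.11]{Web}}]\label{lem:tri}
If $g_0$ and $g_1$ are admissible, there is a unitriangular chain isomorphism $T:CM(f,g_0)\to CM(f,g_1)$. It induces the identity of $H_*(\{f\le b\},\{f\le a\})$, and its transpose induces the identity of $H_*(\{f\ge a\},\{f\ge b\})$.
\end{lem}

Indeed, changing $g_1$ far away does not affect its complex, so we may assume that $g_0=g_1$ outside a compact set. Then $T$ is the continuation map of a homotopy of metrics with $f$ fixed. The constant continuation lines give the diagonal, and $f$ strictly decreases along all the others.

\section{Setup: twist generating functions and braids}\label{sec:twist}
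\subsection{Construction of the generating function}

We use the construction of Chaperon \cite{Cha} and Le Calvez \cite{LC91,LC99}. Write $\varphi=\varphi_{n-1}\circ\dots\circ\varphi_0$, where $n\geq 3$ is odd and the $\varphi_i\in\Ham_c(\R^2)$ are $C^1$-close to the identity. Each $\varphi_i$ has a compactly supported generating function $F_i(x,Y)$ without fibre variables, and $\partial_1\partial_2F_i<1$. On $E=\R^{2n}$, with coordinates $(x_i,y_i)_{i\in\Z/n}$, set
\[
h=h_\infty+\sum_iF_i(x_i,y_{i+1}),\qquad h_\infty=\sum_iy_i(x_i-x_{i-1}).
\]
Take $(x_0,y_0)$ as base variables, and $x_i-x_{i-1}$, $y_i-y_0$ for $1\le i\le n-1$ as fibre variables. The fibre-critical equations say that the $n$ steps match up into an orbit segment, and $h$ generates $\varphi$. Moreover
\[
h_\infty=\sum_{i=1}^{n-1}(y_i-y_0)(x_i-x_{i-1})
\]
is a non degenerate form of index $n-1$ in the fibre variables. Lemma \ref{lem:cut} applies, and so $\Ind_h(z)=n+\CZ(z)$.

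In this section $E$ carries the Euclidean metric. It is Palais-Smale away from the level 0. Indeed, if $\nabla h\to0$ along a divergent sequence, the fibre variables stay bounded; then $h=h_\infty$ near all but finitely many terms, and $h\to0$. The negative gradient flow is
\begin{equation}\label{eq:flow}
\dot x_i=y_{i+1}-y_i-\partial_1F_i(x_i,y_{i+1}),\qquad
\dot y_i=x_{i-1}-x_i-\partial_2F_{i-1}(x_{i-1},y_i).
\end{equation}

For $v\in E$, let $\gamma_v$ be the polygonal loop through
\[
(x_0,y_0),\ (x_0,y_1),\ (x_1,y_1),\ (x_1,y_2),\ \dots,
\]
each edge being run in time $1/2n$. It depends linearly on $v$. Each $\varphi_i$ is the composition of $(x,y)\mapsto(x,Y)$ and $(x,Y)\mapsto(X,Y)$. These maps are increasing on vertical and on horizontal lines respectively, so linear interpolation joins them to the identity through homeomorphisms. This gives an isotopy from the identity to $\varphi$ in which the trajectory of a fixed point $z$ is $\gamma_z$. We compute braid types with this isotopy.

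If $\gamma_v$ misses the origin, let $L(v)$ be its winding number. The function $L$ is locally constant on its open domain, and invariant under multiplication by non zero scalars. For distinct critical points, $L(z-w)=\frac12\lk(z,w)$.

\subsection{Positivity of crossings}

Call a symmetric matrix $H$ a \emph{twist matrix} if the equation $\dot v=-Hv$ has the form
\begin{equation}\label{eq:lin}
\dot x_i=a_iy_{i+1}-y_i+c_ix_i,\qquad \dot y_i=a_{i-1}x_{i-1}-x_i+d_iy_i,\qquad\text{with all }a_i>0.
\end{equation}
Twist matrices form a convex set, which contains the Hessians of $h$ and of $h_\infty$. The difference of two solutions of \eqref{eq:flow} therefore solves $\dot v=-H(s)v$ for a path of twist matrices.

\begin{lem}\label{lem:pos}
Let $\dot v=-H(s)v$, where $H(s)$ is a piecewise smooth path of twist matrices, possibly with jumps. Then $L(v(s))$ is non decreasing on the set where it is defined.
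\end{lem}
\begin{proof}
Let $L$ be defined at $s_0<s_1$. The condition that a vertex of $\gamma_v$ be at the origin has codimension two. After a small change of $v(s_0)$ it thus never occurs on $[s_0,s_1]$. If a vertical edge meets the origin, then $x_i=0$ and $y_iy_{i+1}<0$, so $\dot x_i$ has the sign of $y_{i+1}-y_i$. If a horizontal edge does, then $y_i=0$ and $x_{i-1}x_i<0$, so $\dot y_i$ has the sign of $x_{i-1}-x_i$. In both cases the oriented edge crosses the origin transversally, moving towards its right-hand side. This raises the winding number by one.
\end{proof}

\begin{lem}\label{lem:eig}
Let $\lambda_1\le\dots\le\lambda_{2n}$ be the eigenvalues of a twist matrix $H$. Then $L$ is defined at each eigenvector of $\lambda_j$, and its value is $\frac{n+1}2-\lceil j/2\rceil$.
\end{lem}
\begin{proof}
Let $Hv=\lambda v$. If $x_i=0$ and $y_iy_{i+1}\le0$, then $a_iy_{i+1}=y_i$ forces $y_i=y_{i+1}=0$, and recursively $v=0$. Horizontal edges are treated in the same way. So $L$ is defined at all eigenvectors, and it is constant on each punctured eigenspace. By compactness of the unit sphere, its value on the eigenspace of $\lambda_j$ is a locally constant function of $H$.

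It is thus enough to consider the Hessian of $h_\infty$. For $|m|\le\frac{n-1}2$ and $\theta\in\R$, the vector
\[
x_i=\cos\left(\tfrac{2\pi m}{n}\,i+\theta\right),\qquad y_i=\sin\left(\tfrac{2\pi m}n\,(i-\tfrac12)+\theta\right)
\]
has eigenvalue $-2\sin(\pi m/n)$. Its loop deforms into the unit circle run $m$ times, through points $(\cos t,\sin t')$ with $|t-t'|<\pi/2$. These points are not zero, so $L=m$. We have found $n$ distinct double eigenvalues, and the formula follows.
\end{proof}

Let $z$ be a non degenerate critical point. Since its index is $n+\CZ(z)$, Lemma \ref{lem:eig} gives $L\le\rho(z)$ on the positive eigenspaces of the Hessian. On the negative ones it gives
\[
L\ge\rho^+(z):=-\left\lfloor\frac{\CZ(z)}2\right\rfloor\ge\rho(z).
\]

\begin{lem}\label{lem:asym}
Let $u\neq u'$ be solutions of \eqref{eq:flow}, one of which may be constant. If both tend to $z$ as $s\to+\infty$, there are arbitrarily large $s$ at which $L(u(s)-u'(s))$ is defined and at most $\rho(z)$. If both tend to $z$ as $s\to-\infty$, there are arbitrarily negative $s$ at which it is defined and at least $\rho^+(z)$.
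\end{lem}
\begin{proof}
Put $v=u-u'$ and let $H$ be the Hessian at $z$. Choose $s_j\to+\infty$ such that $v(s_j)/|v(s_j)|$ converges to a vector $v_\infty$. As a limit of secants of the local stable manifold, $v_\infty$ lies in the positive space of $H$. The direction of $e^{-sH}v_\infty$ tends to an eigenvector with positive eigenvalue, so $L(e^{-s_*H}v_\infty)\le\rho(z)$ for some $s_*$. To conclude, note that $v(s_j+s_*)/|v(s_j)|$ tends to $e^{-s_*H}v_\infty$. The second statement is proved by reversing time.
\end{proof}

\subsection{Braids along gradient lines}

\begin{prp}\label{prp:mono}
Suppose that a solution $u$ of \eqref{eq:flow} runs from a generator $z$ to a generator $w\neq z$. Then for all generators $z_2,\dots,z_r$ and all finite invariant sets $P$ containing no generator,
\[
b_P(z,z_2,\dots,z_r)\le b_P(w,z_2,\dots,z_r).
\]
The same holds in each of the other entries.
\end{prp}
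\begin{proof}
Put $Z=P\cup\{z,w,z_2,\dots,z_r\}$, and choose disjoint thin tubes around the trajectories of $Z$ in $\mathbb S^1\times\R^2$. By Lemma \ref{lem:asym} there are $s_0<s_1$ such that $\gamma_{u(s_0)}$ lies in the tube of $z$, $\gamma_{u(s_1)}$ lies in the tube of $w$, and
\begin{equation}\label{eq:ends}
L(u(s_0)-z)\ge\rho(z),\qquad L(u(s_1)-w)\le\rho(w).
\end{equation}
These conditions are open. Replacing $u|_{[s_0,s_1]}$ by a nearby solution, we may assume that no vertex of $\gamma_{u(s)}$ ever meets the corresponding vertex of a trajectory of $Z$.

Every orbit of $\varphi$ gives a stationary solution of \eqref{eq:flow} indexed by $i\in\Z$. Its difference with $u$ solves equations of the form \eqref{eq:lin}. The computation in Lemma \ref{lem:pos} involves one edge at a time, so it applies to this difference. Hence, for $s\in[s_0,s_1]$, the loop $\gamma_{u(s)}$ crosses the trajectories of $Z$ finitely many times, always transversally and positively.

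Let $\beta_i$ be the type formed by $\gamma_{u(s_i)}$, the loops \eqref{eq:cable} with $j\ge2$, and the trajectories of $P$. Take $\delta$ very small. By transversality, each crossing with the trajectory of a generator gives one positive crossing with each loop \eqref{eq:cable} that follows this trajectory, and there are no others with these loops. So $\beta_0\le\beta_1$.

In the tube of $z$, use coordinates centred on $\gamma_z(t)$ and rotating like $e^{2\pi i\rho(z)t}$. The loops with $j\geq 2$ and $z_j=z$ become constant points in a tiny disc. The first strand of $\beta_0$ stays outside this disc and winds $L(u(s_0)-z)-\rho(z)\geq0$ times around it. The first strand of $b_P(z,z_2,\dots,z_r)$ may be taken constant and outside the disc. Passing it across the disc the required number of times involves only positive crossing changes. Thus $b_P(z,z_2,\dots,z_r)\le\beta_0$. In the same way, the second inequality of \eqref{eq:ends} gives $\beta_1\le b_P(w,z_2,\dots,z_r)$.
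\end{proof}

The next lemma will deal with the levels which remain disconnected after adding two variables. Let $E^-$ and $E^+$ be the sums of the negative and of the positive eigenspaces of $h_\infty$. Both have dimension $n-1$. Let $\pi^\pm$ be the orthogonal projections onto them.

\begin{lem}\label{lem:disc}
Let $[a,b]$ be a window, and let $z$ be one of its generators.
\begin{itemize}
\item[i)] If $\CZ(z)=-1$ and $\CZ\ge-1$ throughout the window, then $W^u(z)\cap\{h\ge a\}$ is a compact $(n-1)$-disc with boundary in $\{h=a\}$, on which $\pi^-$ is injective.
\item[ii)] If $\CZ(z)=1$ and $\CZ\le1$ throughout the window, then $W^s(z)\cap\{h\le b\}$ is a compact $(n-1)$-disc with boundary in $\{h=b\}$, on which $\pi^+$ is injective.
\end{itemize}
\end{lem}
\begin{proof}
We prove i); reversing time gives ii). Suppose that a line $u$ runs from $z$ to another generator $w$ of the window. Lemmas \ref{lem:pos} and \ref{lem:asym}, applied to $u-z$ and to $u-w$, give
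\[
1=\rho^+(z)\le L(z-w)\le\rho(w).
\]
Then $\CZ(w)\le-2$, which is excluded. So every line leaving $z$ crosses the level $a$, and we have a disc.

Let $u\ne u'$ be solutions in $W^u(z)$ with $\pi^-u(0)=\pi^-u'(0)$. Put $v=u-u'$ for $s\le0$, and continue $v$ for $s\geq0$ by the negative gradient flow of $h_\infty$. By Lemma \ref{lem:asym}, $L(v(s))\ge1$ for some negative $s$. As $s\to+\infty$, the direction of $v(s)$ tends to an eigenvector of $h_\infty$ with non negative eigenvalue, where $L\le0$. This contradicts Lemma \ref{lem:pos}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
\subsection{Handle slides for a fixed function}

We prove a partial converse to Lemma \ref{lem:tri}. Let $g$ be admissible for $f:\R^N\to\R$ on $[a,b]$. In this subsection all critical points are understood to lie in $f^{-1}[a,b]$, and we assume that none has index $0$ or $N$.

If $z$ has index 1, then $W^u(z)\cap\{f\geq a\}$ is an arc with both ends on the level $a$. When $\{f\le a\}$ has two components, we denote the class of this arc by
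\[
e_g(z)\in H_1(\R^N,\{f\le a\})\cong\widetilde H_0(\{f\le a\})\cong\Z,
\]
and we extend $e_g$ linearly. Note that $e_g(z)\in\{0,\pm1\}$.

We say that a unitriangular $T$ satisfies \emph{condition $(*)$} for $f$ in each of the following cases:
\begin{itemize}
\item $\{f\le a\}$ is non empty and connected;
\item $\{f\le a\}$ has two components, which are joined at the lowest critical level in $[a,b]$, and $e_g(Tz)\in\{0,\pm1\}$ for all $z$ of index 1.
\end{itemize}

\begin{prp}\label{prp:slide}
Let $N\ge3$. Suppose that $T$ satisfies $(*)$ for $f$, and that its inverse transpose satisfies $(*)$ for $-f$. Then there is an admissible metric $g'$, equal to $g$ outside a compact subset of $f^{-1}(a,b)$, such that $\partial_{g'}=T^{-1}\partial_gT$.
\end{prp}
\begin{proof}
Let $c$ be a regular value lying between two critical values, and put $V=f^{-1}(c)$. By $(*)$ and the absence of extrema, $\{f\le c\}$ and $\{f\ge c\}$ are connected. The Mayer-Vietoris sequence of $\R^N$ then shows that
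\begin{equation}\label{eq:MV}
V\text{ is connected, and }H_1(V)\to H_1(\{f\le c\})\text{ is onto.}
\end{equation}
For $f(z)>c>f(w)$, put $D_z=W^u(z)\cap V$ and $A_w=W^s(w)\cap V$. Their codimensions in $V$ are $N-\Ind(z)$ and $\Ind(w)$. Passing to the closure adds to $D_z$ only points of sets $D_{z'}$ of smaller index, and to $A_w$ only points of sets $A_{w'}$ of larger index.

Let $(\psi_t)$ be a generic compactly supported isotopy of $V$. We can change the gradient in a thin collar above $V$ so that each $D_z$ is replaced by $\psi_1(D_z)$ \cite[Lemma 4.7]{Mil}. The new field is the gradient of $f$ for an admissible metric $g'$. Put $Kz=\sum_w n(z,w)w$, where $n(z,w)$ is the algebraic number of crossings of $\psi_t(D_z)$ with $A_w$, and $w$ has the same index as $z$. Put $K=0$ on the points below $V$, and $M=1+K$. The usual handle slide formula (compare \cite[Theorem 7.6]{Mil}) reads
\[
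\partial_{g'}=\partial_g+\partial_gK-K\partial_g=M^{-1}\partial_gM.
\]
The new unstable manifolds differ from the old ones by the trace of the isotopy. So $e_{g'}=e_g\circ M$ when these are defined, and dually for $-f$. The problem for $(g,T)$ is thereby replaced by the problem for $(g',M^{-1}T)$, which satisfies the same hypotheses. We reduce $T$ to the identity by such slides, each of which affects a single degree.

\emph{Degree 1.} We treat the points $z$ of index 1 one at a time. Suppose that $Tz\ne z$. Let $c_0$ be the highest level occurring in $Tz-z$, and choose $c'<c_0<c$ close to $c_0$. The set $D_z$ consists of two points, which lie on no $A_w$. Push one of them along a generic path $\gamma$ in $V$. The path misses the closed union of the $A_w$ of index at least 2, and the finitely many other points of the $D_{z'}$ of index 1. With an isotopy supported near $\gamma$, the map $M$ changes only $z$, and
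\[
Kz=\pm\sum_w(\gamma\cdot A_w)\,w,\qquad M^{-1}Tz=Tz-Kz.
\]
If $\gamma$ is a loop, the numbers $\gamma\cdot A_w$ with $f(w)=c_0$ are the coordinates of its class in $H_1(\{f\le c\},\{f\le c'\})$. By \eqref{eq:MV}, loops realise the whole kernel of the boundary map from this group to $\widetilde H_0(\{f\le c'\})$.

If $\{f\le c'\}$ is connected, we can thus remove all the terms of $Tz-z$ at level $c_0$, changing only lower ones. Otherwise $c_0$ is the lowest critical level, and the boundary map is $e_g$. In that case we first push the two points of $D_z$, within the connected manifold $V$, to points which flow into components of $\{f\le a\}$ of our choice. Since $e_g(Tz)\in\{0,\pm1\}$, we can achieve $e_g(z)=e_g(Tz)$ for the new $g$ and $T$. Now $Tz-z$ lies in the kernel, and a loop removes it. After finitely many steps $Tz=z$, and the points treated earlier are still fixed.

\emph{Degree $N-1$.} Apply the previous step to $-f$.

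\emph{Degrees $2\le i\le N-2$.} Unitriangular automorphisms are products of elementary ones $z\mapsto z\pm w$, with $f(w)<f(z)$. To realise one of these, take $c$ between $f(w)$ and $f(z)$. There are no extrema, so a generic line leaving $z$ reaches the level $a$. Hence $D_z$ has a point lying on no $A_{w'}$. Likewise $A_w$ has a point lying on no $D_{z'}$. Join these two points by a generic embedded arc in $V$. Its interior misses the $D_{z'}$ of index at most $N-2$ and the $A_{w'}$ of index at least 2, which have codimension at least 2.

A thin neighbourhood of the arc therefore meets $D_{z'}$ only if $z'=z$ or $\Ind(z')>i$. It meets $A_{w'}$ only if $w'=w$ or $\Ind(w')<i$. For an isotopy supported there, $n(z,w)$ is the only entry of $K$ that can be non zero. Push a small disc of $D_z$ along the arc and once across $A_w$, so that $n(z,w)=\pm1$. Both signs can be obtained. Indeed, the disc has dimension $i-1$ with $1\le i-1<N-2$, so it can be turned over within the $N-2$ directions normal to the arc.
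\end{proof}

\subsection{Extension to GFQIs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An indefinite form is a direct sum of $u_1^2-u_2^2$ and another form. Using product metrics, we may assume that $Q=u_1^2-u_2^2$. Put $f=S\oplus Q$, and fix $h$ as in Section \ref{sec:twist}.

Discard the windows without generators. If a window $[a,b]$ has $S>a$ everywhere, lower $a$ until $a<-\sup|h-h_\infty|$. If $S<b$ everywhere, raise $b$ until $b>\sup|h-h_\infty|$. This changes no complex.

\emph{The model complex.} Take metrics $g_\nu$ on $E$ which are admissible for $h$ on all the windows, Euclidean outside a fixed compact set, and converge to the Euclidean metric. If $w$ appears in $\partial_{g_\nu}z$ for infinitely many $\nu$, there is a broken Euclidean gradient line from $z$ to $w$. It breaks only at generators. There are finitely many pairs $(z,w)$, so Proposition \ref{prp:mono} shows that $CM^J(h,g_\nu)$ bears the braid filtration for large $\nu$.

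Fix such a $\nu$. Take it so large that the discs of Lemma \ref{lem:disc}, where that lemma applies, are only slightly deformed. Lemma \ref{lem:cut} with a large $R$ gives a GFQI $\hat h$ which has the same complex and the same discs, and satisfies $|\hat h-h_\infty|\le\sup|h-h_\infty|$.

\emph{Comparison.} Let $g$ be admissible for $f$ on all the windows. By Theorem \ref{thm:uniq}, some stabilisations of $\hat h$ and of $f$ differ by a diffeomorphism. Applying Lemma \ref{lem:tri} to the two product metrics, we get in each window $[a,b]$ a unitriangular chain isomorphism
\[
T:CM(\hat h,g_\nu)\longrightarrow CM(f,g).
\]
It is now enough to check the hypotheses of Proposition \ref{prp:slide}. That proposition changes $g$ in disjoint regions for distinct windows, and turns the differential into that of the model complex.

The function $f$ has no local extremum. Its sublevel set $\{f\le c\}$ retracts by deformation onto its intersection with $\{u_1=0\}$. This intersection is the union of the two connected sets
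\[
\left\{\pm u_2\ge\sqrt{\max(S-c,0)}\right\},
\]
which meet if and only if $S$ takes a value at most $c$. So $(*)$ holds unless $S>a$ everywhere.

Suppose that $S>a$ everywhere. Then $\sigma(S)=0$, the lowest critical value in the window is $\min S$, and the two components are joined at this level. All generators have $\CZ\ge-1$, and those of index 1 for $f$ have $\CZ=-1$. Let $z$ be one of them. The stabilisations and the diffeomorphism give an isomorphism
\[
\Z\cong H_1(\R^{k+4},\{f\le a\})\cong H_{n-1}(E,\{\hat h\le a\}).
\]
By Lemma \ref{lem:tri}, it takes $e_g(Tz)$ to the class of the disc in Lemma \ref{lem:disc} i).

On $\ker\pi^-$ we have $h_\infty\geq0$, hence $\hat h>a$. So $\pi^-$ induces a map
\[
H_{n-1}(E,\{\hat h\le a\})\longrightarrow H_{n-1}(E^-,E^-\setminus\{0\})\cong\Z.
\]
A large ball in $E^-$ shows that this map is onto, and so it is an isomorphism. Since $\pi^-$ is injective on the disc, its degree there is $0$ or $\pm1$. Thus $e_g(Tz)\in\{0,\pm1\}$, and $(*)$ holds for $f$. The same argument with Lemma \ref{lem:disc} ii) proves $(*)$ for $-f$.

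\emph{The case without stabilisation.} Suppose that $S$ has no local extremum and that $2\le\sigma(S)\le k-2$, and take $f=S$. Let $S=Q_\infty$ outside $\Omega=\{|p|\le R,\ |\xi|\le R\}$. Since $\sigma(S)\geq2$, the set $\{Q_\infty\le a\}\subset\R^k$ is non empty and connected. So is $\{S\le a\}\setminus\Omega$, because each of its points can be moved within it to the region $|p|>R$. Any other component of $\{S\le a\}$ would be compact and would contain a local minimum. Hence $\{S\le a\}$ is connected. Likewise $\{S\ge b\}$ is connected, and Proposition \ref{prp:slide} applies.
\end{proof}

\begin{rem}
The differential we obtain is that of the model complex. In particular it can be taken to be the same for all $S$ and $Q$.
\end{rem}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

A \emph{trap} for a function is a compact connected component of a regular sublevel set which contains exactly three critical points, all non degenerate: two minima $m,m'$ and a point $z$ of index 1. Since the trap is connected, for every metric one line runs from $z$ to $m$ and one from $z$ to $m'$. Traps survive $C^2$-small perturbations and stabilisation by positive definite forms.

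We shall build a trap and a fourth critical point $w$ such that
\begin{equation}\label{eq:viol}
I(m\otimes w)=I(z\otimes w)-1.
\end{equation}
We start from a family of functions of two variables in which $m'$ and $z$ are born just above the level of a saddle. We steer a line leaving $z$ to the far side of this saddle, and then raise the saddle above $z$. The graph of the diffeomorphism changes very little, but the line can no longer be steered back.

\subsection{A family of functions of two variables}

Choose smooth functions $A,B:\R\to\R$ as follows.
\begin{itemize}
\item The critical points of $A$ in $[0,7]$ are $1,2,3,4,5,6$, with values $-1,0,-4,1,0,-4$. Near 5 we have $A(\tau)=-(\tau-5)^3$, and the other five are non degenerate. Also $A(0)=A(7)=5$.
\item $B(v)=v^2/2$ for $v\le2$. The critical points of $B$ in $[2,5]$ are 3 and 4. They are non degenerate, with values $3$ and $-2$. Also $B(5)=8$.
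\end{itemize}
Put $\tilde B(v)=B(v)-v^2/2$. Let $\kappa$ be supported in $(1,3)$ and equal to 1 near 2. For $p=(x,Y)$ and small $\varepsilon,\eta>0$, define on $\Omega=[0,7]\times[-4,5]$
\[
f_p(\tau,v)=A(\tau)-\eta\kappa(\tau)+\mu\tau+\frac{v^2}2+\tilde B(v-\varepsilon\tau+Y),\qquad \mu:=\varepsilon(Y-x).
\]
Fix $\varepsilon$ and a closed disc $U$ centred at $p=0$, both small. For $p\in U$ and all small $\eta$, the function $f_p$ is $C^2$-close to $A(\tau)+B(v)$, and the variables separate exactly for $v\le3/2$. This gives the following description.

We have $f_p>2$ on $\partial\Omega$. There is a non degenerate maximum $w$ near $(4,3)$. There is a non degenerate minimum $m$ near $(1,0)$, whose component in $\{f_p\le-1/2\}$ is a disc with no other critical point. The only critical points with value in $[-3/4,3/4]$ are:
\begin{itemize}
\item a non degenerate saddle $s$ near $(2,0)$, with value $c(p)=-\eta+2\mu+O(\mu^2)$;
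\item for $\mu\ge0$, the points $m'=(5-\sqrt{\mu/3},0)$ and $z=(5+\sqrt{\mu/3},0)$, with values $5\mu+O(\mu^{3/2})$.
\end{itemize}
The points $m'$ and $z$ coincide for $\mu=0$. For $\mu>0$ they are a non degenerate minimum and a non degenerate saddle. The error terms do not depend on $\eta$, so for small $U$ both values are at least $c(p)+\eta$.

\begin{lem}\label{lem:steer}
There is a smooth family $(\mathcal X_p)_{p\in U}$ of vector fields on $\Omega$ such that $\mathcal X_p=-\nabla f_p$ near the critical points, $df_p(\mathcal X_p)<0$ at all regular points, and the following holds. For $\mu>0$ the two lines leaving $z$ end at $m'$ and at $m$. For $\mu=0$ the only line leaving $z$ ends at $m$.
\end{lem}
\begin{proof}
For the Euclidean gradient, the lines leaving $z$ run along $v=0$. The left one, present for $\mu>0$, ends at $m'$. We redirect the right one.

The value $\ell=c(p)+\eta/2$ is regular. Its level set meets the segment $[3,6]\times\{0\}$ in exactly two points, transversally: $q_1$ with $\tau<4$, and $q_2$ with $\tau>4$. For $\mu\ge0$, the right line from $z$ passes through $q_2$. On the other three sides of the rectangle $[3,6]\times[0,4]$ we have $A+B\le-1$, hence $f_p<\ell$. So $q_1$ and $q_2$ lie on the same component $\Gamma_p$ of the level set, which is a circle.

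Between $m$ and $q_1$ we have $f_p(\tau,0)<\ell$. Hence $\Gamma_p$ continues from $q_1$ along the graph
\[
v=-\sqrt{2(\ell-f_p(\tau,0))}
\]
to a point $q_3$ directly below $m$. The negative gradient line through $q_3$ is vertical and ends at $m$.

The circles $\Gamma_p$ form a bundle over the disc $U$, of which $q_2$ and $q_3$ are smooth sections. So there is a smooth family of isotopies of $\Gamma_p$ taking $q_2$ to $q_3$. Insert them into the flow in a collar of $\Gamma_p$ between the levels $\ell$ and $\ell+\eta/4$.
\end{proof}

In particular the four separatrices of $s$ reach the levels $\pm1/2$ without meeting a critical point. On $\{|f_p|\le1/2\}$ there is thus a function $\nu_p$ with values in $[0,1]$, constant along the lines of $\mathcal X_p$, equal to 1 near these separatrices and to 0 near the other critical points. To obtain it, take a narrow bump function on the level $1/2$ around the two incoming separatrices. Extend it along the lines, by 1 on $s$ and its outgoing separatrices, and by 0 elsewhere. As $U$ is compact, this can be done smoothly in $p$.

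Let $\lambda:\R\to[0,1]$ be supported in $(-\frac12,\frac12)$ and equal to 1 on $[-\frac18,\frac18]$, with $|\lambda'|\le4$. Let $\alpha:\R^2\to[0,1]$ be supported in the interior of $U$ and equal to 1 near 0. Set
\[
f'_p=f_p+\theta_p,\qquad\theta_p=2\eta\,\alpha(p)\,\nu_p\,\lambda(f_p).
\]
Then
\[
df'_p(\mathcal X_p)=\bigl(1+2\eta\alpha\nu_p\lambda'(f_p)\bigr)\,df_p(\mathcal X_p).
\]
For $\eta<1/8$, the function $f'_p$ therefore has the same critical points as $f_p$, and it decreases along $\mathcal X_p$. It equals $f_p+2\eta\alpha(p)$ near $s$, and $f_p$ near the other critical points.

\begin{lem}\label{lem:fibretrap}
For each small $\eta$ there is a point $p_1$ in the interior of $U$ such that $f'_{p_1}$ has a trap with critical points $m,m',z$.
\end{lem}
\begin{proof}
Take $p_1$ near 0 with $\mu>0$ much smaller than $\eta$. Then $f'_{p_1}(z)$ is close to 0 and $f'_{p_1}(s)$ is close to $\eta$. Let $c_1$ lie strictly between these values. The set $\{f'_{p_1}\le c_1\}$ is obtained from $\{f_{p_1}\le-1/2\}$ by adding a 0-handle at $m'$ and a 1-handle at $z$. By Lemma \ref{lem:steer}, the 1-handle joins the 0-handle to the disc around $m$. The resulting component is a trap.
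\end{proof}

\subsection{From the family to a diffeomorphism}

In the fibre coordinates $\xi_1=\varepsilon\tau$, $\xi_2=v-\varepsilon\tau+Y$, the function $f_p+xY-Y^2/2$ equals
\[
S_0(p,\xi)=F(\xi)-x\xi_1-Y\xi_2+xY,\qquad F(\xi)=\xi_1\xi_2+A_1(\xi_1)+B(\xi_2),
\]
where $A_1(\xi_1)=(A-\eta\kappa)(\xi_1/\varepsilon)+\xi_1^2/2$. We modify $F$ outside a large square, independently of $\eta$. First make $A_1$ and $B$ compactly supported. Then multiply them by $\chi(\xi_2/R)$ and $\chi(\xi_1/R)$ respectively, with $R$ large. Now $F-\xi_1\xi_2$ has compact support, and $\partial_1\partial_2F>0$.

The fibre-critical set of $S_0$ is $\{p=\nabla F(\xi)\}\cong\R^2$. By \eqref{eq:gen}, $S_0$ generates the compactly supported diffeomorphism
\[
(x,y)=(\partial_1F(\xi),\xi_1)\longmapsto(X,Y)=(\xi_2,\partial_2F(\xi)),
\]
which satisfies $\partial X/\partial x>0$.

Extend $\theta$ by zero and put $S_1=S_0+\theta$. The fibre-critical set is unchanged. Its map to $\R^4$ changes only on the sheet formed by the points $s$ over $U$, and there by $2\eta\,d\alpha$. Neither this sheet nor $\alpha$ depends on $\eta$. So, as $\eta\to0$, the map converges in $C^1$ to the parametrisation of the graph above for $\eta=0$, and it agrees with it outside a fixed compact set. We now fix $\eta$ so small that $S_1$ generates a compactly supported area-preserving diffeomorphism $\phi_1$ with $\partial X/\partial x>0$. Recall that compactly supported area-preserving diffeomorphisms of the plane are Hamiltonian.

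Next we turn the critical points of $f'_{p_1}$ into fixed points. Choose compactly supported functions $G_1(x)$ and $G_2(Y)$ such that
\[
G_1(x)+G_2(Y)=\frac C2|p-p_1|^2-C'\quad\text{on }U,
\]
and put
\[
S_2=S_1+G,\qquad G(p)=G_1(x)\chi(Y/R')+G_2(Y)\chi(x/R').
\]
The constants $C$, $C'$, $R'$ are taken large, in this order.

\begin{prp}\label{prp:example}
The function $S_2$ generates some $\phi_2\in\Ham_c(\R^2)$. It has non degenerate critical points $m,m',z,w$ with negative values, such that $m,m',z$ form a trap and \eqref{eq:viol} holds.
\end{prp}
\begin{proof}
\emph{The diffeomorphism.} Consider the shears
\[
\psi_1(x,y)=(x,y+G_1'(x)),\qquad\psi_2(X,Y)=(X-G_2'(Y),Y).
\]
Over the square $|x|,|Y|\le R'$, the equations \eqref{eq:gen} for $S_2$ describe the graph of $\Phi=\psi_2\circ\phi_1\circ\psi_1$. Outside this square $S_1$ generates the identity, so $y=Y-\partial_xG$, and $|\partial_x\partial_YG|<1$ for large $R'$. Thus the map $(x,y)$ from the fibre-critical set to $\R^2$ is a local diffeomorphism. It is proper, hence a diffeomorphism, and so $S_2$ generates an area-preserving map $\phi_2$. This map is the identity outside a compact set, so $\phi_2\in\Ham_c(\R^2)$. It agrees with $\Phi$ on any given compact set if $R'$ is large.

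\emph{The trap.} Over $U$, the critical points of $S_2$ are the solutions of
\begin{equation}\label{eq:crit}
\partial_\xi S_1=0,\qquad p-p_1=-C^{-1}\partial_pS_1.
\end{equation}
By the implicit function theorem, each non degenerate critical point of $f'_{p_1}$ continues, for large $C$, to a unique nearby critical point of $S_2$. It is non degenerate and has the same index. We keep the names $m,m',z,w$.

Let $K$ be the trap of Lemma \ref{lem:fibretrap}, bounded by the level $c_1$, and choose $c_2$ with $f'_{p_1}(z)<c_2<c_1$. In the coordinates $(p,\tau,v)$ on $U\times K$ we have, for a constant $c_*$,
\[
S_2-c_*=f'_{p_1}+O(|p-p_1|)+\frac C2|p-p_1|^2,
\]
with an error term independent of $C$. So for large $C$ we have $S_2-c_*>c_2$ on the boundary of $U\times K$. By \eqref{eq:crit} and compactness, the only critical points inside are $m,m',z$. They are joined by paths in $\{S_2-c_*<c_2\}$, close to paths in the fibre over $p_1$. Hence they form a trap. For large $C'$ all four values are negative.

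\emph{The linking numbers.} Since $\partial X/\partial x>0$, the map $\phi_1$ is the composition of $(x,y)\mapsto(X,y)$ and $(X,y)\mapsto(X,Y)$, which are increasing on horizontal and on vertical lines respectively. Linear interpolation of these two maps and of the shears gives an isotopy from the identity to $\Phi$. Near our four critical points $\theta$ vanishes. For each of them, written $(x,Y,\xi_1,\xi_2)$, the fixed point $(x,Y)$ therefore traces the rectangle
\[
(x,Y)\to(x,\xi_1)\to(\xi_2,\xi_1)\to(\xi_2,Y)\to(x,Y).
\]
Let $\Delta$ denote the difference between the coordinates of two of these points. The difference of their trajectories is the rectangle with the same formula in $\Delta x,\Delta Y,\Delta\xi_1,\Delta\xi_2$. Equation \eqref{eq:crit} gives
\[
C\Delta x=\Delta\xi_1-\Delta Y,\qquad C\Delta Y=\Delta\xi_2-\Delta x.
\]

Recall that in the coordinates $(\tau,v)$ the points $m,z,w$ are near $(1,0)$, $(5,0)$ and $(4,3)$. For $w-z$ we have $\Delta\xi_1<0<\Delta\xi_2$, hence $\Delta x<0<\Delta Y$ for large $C$. The rectangle then winds once counterclockwise around the origin. For $w-m$ all four differences are positive, and the winding number is 0.

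These winding numbers refer to an isotopy ending at $\Phi$. To pass to $\phi_2$, fix a path $\Gamma$ in the plane from the fixed point $z$ to the fixed point $m$, missing $w$. For any isotopy $(\Phi^t)$ from the identity to $\Phi$, consider the non vanishing map $(t',t)\mapsto\Phi^t(\Gamma(t'))-\Phi^t(w)$ on a square. It shows that the winding number of the pair $(m,w)$, minus that of $(z,w)$, is the winding number of the closed curve $\Phi(\Gamma)-\Gamma$ around $w$. The same holds for $\phi_2$, which agrees with $\Phi$ on $\Gamma$ for large $R'$. This proves \eqref{eq:viol}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In the fibre coordinates $\zeta=(\xi_1-Y,\xi_2-x)$ we have
\[
S_2=\zeta_1\zeta_2+(F(\xi)-\xi_1\xi_2)+\theta+G(p).
\]
Lemma \ref{lem:cut} gives a GFQI $S_3$ of $\phi_2$ which has the same trap and equals $\zeta_1\zeta_2$ at infinity. For $Y_0\in\R$ put
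\[
S_3^*(x,Y,\zeta_1,\zeta_2)=-S_3(x,Y_0-Y,-\zeta_1,\zeta_2).
\]
This function also equals $\zeta_1\zeta_2$ at infinity. By \eqref{eq:gen} it generates the conjugate of $\phi_2$ by the reflection $(x,y)\mapsto(x,Y_0-y)$. It has critical points $m^*,m'^*,z^*,w^*$ with positive values, and the first three form a trap for $-S_3^*$. A reflection reverses linking numbers, so
\begin{equation}\label{eq:viol2}
I(z^*\otimes w^*)=I(m^*\otimes w^*)-1.
\end{equation}
For large $Y_0$, the functions $S_3$ and $S_3^*$ differ from $\zeta_1\zeta_2$ only over two disjoint discs, which contain the supports of the two diffeomorphisms. Then $S_4=S_3+S_3^*-\zeta_1\zeta_2$ is a GFQI of their composition. It has both traps, and satisfies \eqref{eq:viol} and \eqref{eq:viol2}.

We now achieve i). Let $D=\{|p|<R''\}$ contain the closures of both discs. Add to $S_4$ the function which vanishes outside $D$ and equals
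\[
(t_0+\langle t,p\rangle)\exp\left(-\frac1{R''^2-|p|^2}\right)
\]
on $D$, where $t_0>0$ is small and $t\in\R^2$ satisfies $|t|R''<t_0/2$. At each point of $D$, varying $(t_0,t)$ produces all variations of the 1-jet in $p$. Moreover $\partial_\zeta S_4$ is transverse to 0. By Sard's theorem, for almost all $(t_0,t)$ the critical points over $D$ are non degenerate and have non zero values. There are none in $D$ near $\partial D$, where the radial derivative of the added function does not vanish. So they are finite in number.

For small $t_0$ the new function still generates a diffeomorphism $\varphi\in\Ham_c(\R^2)$, whose support is $\overline D$. The traps and the linking numbers persist. Let $S$ be the GFQI of $\varphi$ given by Lemma \ref{lem:cut}, with a cut-off far from the traps.

Let $g$ be any metric for which $CM^J(S\oplus Q,g)$ is defined. If $l=0$ or $Q$ is positive definite, then $m,m',z$ form a trap for $S\oplus Q$. So $m\otimes w$ appears in $\partial(z\otimes w)$ with coefficient $\pm1$, and by \eqref{eq:viol} the differential lowers $I$. If $Q$ is negative definite, then $m^*,m'^*,z^*$ form a trap for $-(S\oplus Q)$. So $z^*\otimes w^*$ appears in $\partial(m^*\otimes w^*)$ with coefficient $\pm1$, and by \eqref{eq:viol2} the differential lowers $I$ again.
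\end{proof}

\begin{rem}
Since these coefficients are $\pm1$, Theorem \ref{thm:B} holds over every non zero coefficient ring.
\end{rem}

\end{document}
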